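\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Sharp limit of finite time cooling in dispersively and dissipatively coupled optomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest phonon number that a laser pulse of bounded peak power can prepare is determined asymptotically for a linearized optomechanical system with dispersive and dissipative coupling. For an undamped resonator and a long pulse of duration $T$, it is $4.36R/(\omega_mT)^2$, where $R$ is an explicit function of the cavity damping and the coupling ratio. For a resonator with quality factor $Q$ and bath occupation $N\ll Q$, it is $2.14R^{1/3}(N/Q)^{2/3}$ and is reached in finite time. The known steady-state limit scales only as $(N/Q)^{1/2}$. We construct chirped pulses that attain both values and prove that no other pulse does better. With purely dispersive coupling, the exponents $2$ and $2/3$ drop to at most $1/3$ and $1/4$.
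\end{abstract}

\maketitle

\section{introduction}
Most quantum experiments with a mechanical resonator start by bringing it close to its ground state~\cite{RMP}. The standard tool is sideband cooling~\cite{Marquardt,WilsonRae}, which has succeeded in microwave and optical cavities~\cite{Teufel,Chan}. Its performance is limited by Stokes scattering and by the heat that enters while the resonator is being cooled. To shorten the cooling time, the drive has been shaped by optimal control~\cite{Wang,Machnes,Stefanatos}, by chirping~\cite{Liao}, and by shortcuts to adiabaticity~\cite{STA}. Other schemes add a resource, such as a modulated cavity damping~\cite{Liu}, squeezed light~\cite{Clark,Gan}, or an auxiliary mode~\cite{Ahmadi,Jansen}.

No such addition is needed to suppress Stokes scattering if the motion modulates the cavity damping (dissipative coupling) as well as the cavity frequency (dispersive coupling). Elste, Girvin and Clerk showed that a Fano interference then cancels the Stokes rate at one detuning~\cite{Elste}. Dissipative coupling has been observed~\cite{Li,Sawadsky}, and it can be tuned in an interferometer~\cite{Xuereb}. Weiss and Nunnenkamp found that noise away from the mechanical frequency survives the cancellation~\cite{WN}. At the best coupling ratio, their steady-state limit is
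\begin{equation}
n_{\rm ss}\simeq\frac12\left(\frac{\kappa}{\omega_m}\frac NQ\right)^{1/2}.\label{nss}
\end{equation}
Here $\kappa$ is the cavity damping, $\omega_m$ and $Q$ are the mechanical frequency and quality factor, and $N$ is the bath occupation. Tagantsev analyzed the validity of this limit and its sensitivity to imperfections~\cite{Tagantsev}. To our knowledge it is the best limit known for this system.

The finite time problem was posed by Chen and Wang~\cite{CW}. They found numerically that a chirped hyperbolic secant pulse leaves about one phonon at $\omega_mt=70$, and that a larger cavity damping helps. This leaves open how low the occupation can be in a given time, which pulse is best, and whether any pulse beats Eq.~(\ref{nss}). Here we answer these questions to leading order for long pulses and small $N/Q$. The optimization runs over \textit{all} pulses of bounded peak power, and no rotating wave approximation is made. We find that the noise responsible for Eq.~(\ref{nss}) can be removed by switching the drive off in the right way. The exponent then improves from $1/2$ to $2/3$, and we prove that this exponent and its prefactor are optimal. A cooling limit under bounded controls was recently proved for a classical trapped particle~\cite{Odajima}; the limit found here comes from quantum backaction.

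In Sec.~II we derive an exact expression for the final phonon number and introduce the chirped pulse. In Sec.~III we state the cooling limit, prove it, and compare it with the purely dispersive case. Sec.~IV concludes.

\section{model and solution}
A cavity mode $a$ and a mechanical mode $b$ are described by the Hamiltonian~\cite{Elste}
\begin{equation}
\begin{split}
H={}&\omega_ca^\dagger a+\omega_mb^\dagger b+H_\kappa+H_\gamma-A\kappa a^\dagger a(b+b^\dagger)\\
&-i\sqrt{\frac{\kappa}{2\pi\rho_0}}\frac B2\sum_l(a^\dagger b_l-b_l^\dagger a)(b+b^\dagger).
\end{split}
\end{equation}
Here $A$ and $B$ are the dispersive and dissipative coupling strengths, $b_l$ are the optical bath modes with density $\rho_0$, and $H_\kappa$, $H_\gamma$ describe damping at rates $\kappa$ and $\gamma=\omega_m/Q$. We set $\omega_m=1$ except in final formulas.

We use a frame rotating at $\omega_c+s$, with $s=\kappa A/B$ (and $s=0$ if $B=0$), and write $k=\kappa/2-is$. A drive $\Omega(t)$ produces the cavity amplitude $\alpha$ through $\dot\alpha=-k\alpha-i\Omega$. Define
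\begin{equation}
\mu=\frac B2\alpha,\quad K=iA\kappa\alpha-\frac{iB}2\Omega,\quad J=K-\kappa\mu .
\end{equation}
For $B\ne0$ these satisfy
\begin{equation}
K=\dot\mu+k^*\mu,\qquad J=\dot\mu-k\mu.\label{KJ}
\end{equation}
From now on $a$ and $b$ denote the fluctuations. They obey
\begin{subequations}\label{lin}
\begin{align}
\dot a={}&-ka+J(b+b^\dagger)-\sqrt\kappa\,\xi,\\
\dot b={}&-(i+\tfrac\gamma2)b+Ka^\dagger-K^*a\notag\\
&+\sqrt\kappa(\mu\xi^\dagger-\mu^*\xi)-\sqrt\gamma\,\eta,
\end{align}
\end{subequations}
where $\xi$ is vacuum noise and $\eta$ is white thermal noise with occupation $N$. These are Eqs.~(3) of Ref.~\cite{CW} with zero mean displacement, and they reduce to the equations of Ref.~\cite{WN} for a constant drive. We thus assume that the mean radiation force, a known function of time, is balanced by a classical force. All results below refer to Eqs.~(\ref{lin}).

Initially the cavity is empty and the resonator is thermal with $N$ phonons. A \textit{pulse} is any measurable complex function with $|\Omega(t)|\le\Omega_{\max}$. For every pulse, $\alpha$ and $\dot\alpha$ are bounded by constants that depend only on $k$ and $\Omega_{\max}$. Let $n$ be $\langle b^\dagger b\rangle$ at time $T$, and let $n_*(T)$ be its infimum over all pulses. Since one may wait before starting, $n_*(T)$ is nonincreasing. We write $n_*(\infty)=\inf_Tn_*(T)$.

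We compute $n$ by propagating the observable backward, as is usual in optimal control. Let $(u,v,p,q)=(0,0,1,0)$ at $t=T$, and
\begin{subequations}\label{adj}
\begin{align}
\dot u&=ku+K^*w,&\dot v&=k^*v-Kw,\\
\dot p&=(i+\tfrac\gamma2)p-h,&\dot q&=(-i+\tfrac\gamma2)q-h,
\end{align}
\end{subequations}
with $w=p-q$ and $h=uJ+vJ^*$. Then Eqs.~(\ref{lin}) give
\begin{multline}
\frac d{dt}(ua+va^\dagger+pb+qb^\dagger)\\
=-\sqrt\kappa(\rho\xi+\sigma\xi^\dagger)-\sqrt\gamma(p\eta+q\eta^\dagger),
\end{multline}
where $\rho=u+\mu^*w$ is the anti-Stokes amplitude and $\sigma=v-\mu w$ is the Stokes amplitude. Integrating from $0$ to $T$, we obtain the exact expression
\begin{equation}
\begin{split}
n={}&|v(0)|^2+N|p(0)|^2+(N+1)|q(0)|^2\\
&+\int_0^T\!\left[\kappa|\sigma|^2+\gamma N|p|^2+\gamma(N+1)|q|^2\right]dt.
\end{split}\label{n}
\end{equation}
Three identities follow by differentiation, the last one for $B\neq0$:
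\begin{gather}
\dot w=i(p+q)+\tfrac\gamma2w,\label{wdot}\\
\begin{split}
\frac d{dt}&\left(|u|^2-|v|^2+|p|^2-|q|^2\right)\\
&=\kappa(|\rho|^2-|\sigma|^2)+\gamma(|p|^2-|q|^2),
\end{split}\label{cons}\\
\dot\sigma=k^*\sigma-(2\dot\mu w+\mu\dot w),\qquad\sigma(T)=-\mu(T).\label{sig}
\end{gather}

Equation~(\ref{sig}) extends the Fano interference to arbitrary pulses: its source vanishes when $\mu^2w$ is constant. For a weak drive $w\simeq e^{i(t-T)}$, so $\mu\propto e^{-it/2}$. This is the detuning $\Delta=s+1/2$ of Ref.~\cite{Elste}. In terms of this detuning we define
\begin{equation}
D_\pm=\frac{\kappa^2}4+(\Delta\pm1)^2,\quad\beta=\frac{4\kappa}{D_+},\quad R=\frac{D_+}{D_-}.\label{R}
\end{equation}
Note that $D_+=|k-3i/2|^2$ and $D_-=|k^*-i/2|^2$.

Even without a source, the final value $\sigma(T)$ contributes $|\mu(T)|^2$ to Eq.~(\ref{n}). This is the second term of the steady-state occupation $\gamma N/(\beta|\mu|^2)+|\mu|^2$ of Ref.~\cite{WN}, whose minimum gives Eq.~(\ref{nss}). The term is absent if the cavity is empty at time $T$. Emptying the cavity changes $\mu^2w$, however, and so has a cost of its own.

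\textit{Chirped pulse form}. We shall show that this cost is minimized by pulses of the form
\begin{subequations}\label{pulse}
\begin{gather}
\mu=m(t)e^{-i\vartheta(t)},\qquad\Omega=\frac{2i}B(\dot\mu+k\mu),\\
\dot\vartheta=\frac{1+\nu m^2}2,\qquad\nu=2\Delta-4+\frac{4(\Delta+1)}{D_+},
\end{gather}
\end{subequations}
with a real, slowly varying envelope and $m(0)=m(T)=0$. The optical spring shifts the mechanical frequency by $\nu m^2$, and the chirp keeps the field at the Fano detuning of the shifted frequency. The optical damping is $\beta m^2$, so the fraction of the mechanical amplitude that survives from $t$ to $T$ is
\begin{equation}
W(t)=\exp\left(-\frac\beta2\int_t^Tm^2dt'\right).\label{W}
\end{equation}
The envelope is recovered from $m^2=2\dot W/(\beta W)$. It is convenient to specify it by giving $\dot W$ as a function of $W$.

\section{results}
Consider functions $Y(W)\ge0$ on $(0,1]$, with locally square integrable derivative $Y'$ and $Y(1)=0$. Define
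\begin{equation}
\begin{split}
\mathcal F[Y]&=\int_0^1\left(\frac R2WY'^2+\frac{\theta W^2}Y\right)dW,\\
S[Y]&=\int_0^1\frac{dW}Y.
\end{split}\label{F}
\end{equation}
With $\dot W=\epsilon Y(W)$, the two terms of $\mathcal F$ will be the backaction and the thermal noise in units of $\epsilon^2$, and $S/\epsilon$ will be the duration.

\textbf{Theorem 1.} \textit{Fix $\kappa>0$, $A$, $B\ne0$ and $\Omega_{\max}>0$. Fix $0<\tau\le\infty$ and $\theta\ge0$, with $\theta>0$ if $\tau=\infty$. Let $\epsilon\to0$ with $T=\tau/\epsilon$, $\gamma N=\theta\epsilon^3$, and $N\ge1$ bounded by a fixed power of $1/\epsilon$. Then}
\begin{equation}
\lim_{\epsilon\to0}\frac{n_*(T)}{\epsilon^2}=\min_{S[Y]\le\tau}\mathcal F[Y].\label{main}
\end{equation}
\textit{The minimizer is unique, and the limit is attained by pulses of the form (\ref{pulse}) whose peak power tends to zero.}

Two cases are of most interest. Both involve the constant
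\begin{equation}
c=\min_YS[Y]^2\int_0^1WY'^2dW,\quad8.705<c<8.721.\label{c}
\end{equation}
For an undamped resonator and $T\to\infty$,
\begin{equation}
n_*(T)\sim\frac{cR}{2(\omega_mT)^2}\approx\frac{4.36\,R}{(\omega_mT)^2}.\label{lawT}
\end{equation}
For a damped resonator and $N/Q\to0$,
\begin{equation}
n_*(\infty)\sim\left(\frac{9cR}8\right)^{\!1/3}\!\left(\frac NQ\right)^{\!2/3}\!\approx2.14\,R^{1/3}\left(\frac NQ\right)^{\!2/3}\!.\label{lawQ}
\end{equation}
The duration $\omega_mT=(9cRQ/N)^{1/3}$ suffices to reach Eq.~(\ref{lawQ}). The ratio of Eq.~(\ref{lawQ}) to the steady-state limit (\ref{nss}) vanishes as $(N/Q)^{1/6}$, for every cavity damping and every coupling ratio with $B\ne0$. For Eq.~(\ref{lawT}), the elementary profile
\begin{equation}
W(t)=1-8\tanh^3\left[\frac{\ln3}2\left(1-\frac tT\right)\right]\label{tanh}
\end{equation}
is asymptotically within $0.2\%$ of the optimum, once its onset is smoothed as described below.

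The cavity enters these laws only through $R$. For purely dissipative coupling, $R=(\kappa^2+9)/(\kappa^2+1)$. The optimum therefore improves with the cavity damping, in agreement with the trend seen in Ref.~\cite{CW}, but $R$ can fall by at most a factor of nine. If the coupling ratio is tunable, the best choice is $\Delta=-\sqrt{1+\kappa^2/4}$, which gives $R=(|\Delta|-1)/(|\Delta|+1)<1$.

For orientation, Ref.~\cite{CW} reports $1.6$ phonons for $A=0$, $\kappa=0.5$ and $T=70$, where the right side of Eq.~(\ref{lawT}) is about $0.007$. This comparison is only indicative, because Theorem~1 does not bound the corrections at a given $T$.

\textit{Lower bound for all pulses}. First, we show that no pulse beats Eq.~(\ref{main}). Take a sequence of pulses with $n=O(\epsilon^2)$. We do not assume that they are weak or slowly varying. Fix a small $\delta>0$, and let $I=[t_0,T]$ be the longest interval on which
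\begin{equation}
\delta\le|p|\le2,\qquad|q|\le\delta/2.\label{window}
\end{equation}
All estimates in this part hold on $I$, with constants that may depend on $\delta$ but not on $\epsilon$. Norms are taken over $I$.

By Eq.~(\ref{n}), $t_0>0$ for small $\epsilon$, since otherwise $n\ge\delta^2$. The length of $I$ is at most $T$, and at most $n/(\gamma N\delta^2)$ if $\theta>0$. In either case it is $O(1/\epsilon)$. It is also bounded below, because Eqs.~(\ref{adj}) have bounded coefficients. Moreover $\gamma=O(\epsilon^3)$ and $|w|\ge\delta/2$. By Eq.~(\ref{wdot}),
\begin{equation}
r\equiv\dot w/w-i=O(|q|+\gamma).
\end{equation}
Since $\mu$ and $\dot\mu$ are bounded, Eq.~(\ref{sig}) shows that $\sigma$ and $\dot\sigma$ are bounded. Equation~(\ref{n}) gives $\|\sigma\|_2=O(\epsilon)$, and hence
\begin{equation}
\|\sigma\|_1=O(\epsilon^{1/2}),\qquad\|\sigma\|_\infty=O(\epsilon^{2/3}).\label{signorm}
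\end{equation}

The key step is to introduce $\chi=\mu\sqrt w+\sigma/(2\sqrt w)$, using the continuous root with $\sqrt{w(T)}=1$. Equation~(\ref{sig}) becomes
\begin{equation}
\dot\chi=\left(k^*-\frac{\dot w}{2w}\right)\frac\sigma{2\sqrt w},\qquad\chi(T)=-\frac{\sigma(T)}2.\label{chi}
\end{equation}
Thus $\chi$ can change only at the price of Stokes noise, and Eq.~(\ref{signorm}) gives $\chi=O(\epsilon^{1/2})$. Write $\mu=\mu_0+\mu_1$, with $\mu_0=\chi/\sqrt w$ and $\mu_1=-\sigma/(2w)$. Then $\mu_0$ and $\mu$ are $O(\epsilon^{1/2})$, and
\begin{equation}
\dot\mu_0=-\tfrac i2\mu_0+O(\epsilon^{1/2}|r|+|\sigma|).\label{mu0}
\end{equation}

Next we solve for $u$. Equations~(\ref{KJ}) and (\ref{adj}) give
\begin{equation}
\frac d{dt}(u-\mu^*w)=k(u-\mu^*w)+(2k-i-r)\mu^*w.
\end{equation}
Set $g=\mu_0^*w$, so that $\dot g=\frac{3i}2g+O(\epsilon^{1/2}|r|+|\sigma|)$. Define
\begin{equation}
d=u-\mu^*w+C_1g,\qquad C_1=\frac{2k-i}{k-3i/2}.
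\end{equation}
The terms proportional to $g$ cancel in $\dot d$, leaving
\begin{equation}
\dot d=kd+O(\epsilon^{1/2}|r|+|\sigma|),\qquad d(T)=O(\epsilon^{2/3}).\label{d}
\end{equation}
This equation is damped backward in time. Therefore $d$, $u$ and $v$ are all $O(\epsilon^{1/2})$. The quantity $\mathcal E=\epsilon|r|+|\sigma|+\epsilon^{1/2}|d|$, which will bound our errors, satisfies
\begin{equation}
\int_t^T\mathcal E\,dt'=O\left(\epsilon^{1/2}+\epsilon\int_t^T|r|\,dt'\right).\label{E}
\end{equation}

We now show that $q$ stays small, so that the pulse cannot gain by squeezing the resonator. Equations~(\ref{KJ}) and (\ref{adj}) give
\begin{equation}
\begin{split}
h={}&\frac d{dt}(u\mu+v\mu^*)-2k\,u\mu-2k^*v\mu^*\\
&+w\left(\mu^*\dot\mu-\mu\dot\mu^*+2is|\mu|^2\right).
\end{split}\label{h}
\end{equation}
Let $G=|\mu_0|^2w$, for which $\dot G=iG+O(\mathcal E)$. Each of $u\mu$, $v\mu^*$ and $|\mu|^2w$ is a constant multiple of $G$, up to $O(\epsilon^{1/2}(|d|+|\sigma|))$. For the remaining terms, we use Eq.~(\ref{mu0}) and the boundedness of $\dot\mu$:
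\begin{equation}
\begin{split}
\mu^*\dot\mu&=\mu_0^*\dot\mu_0+\frac d{dt}(\mu_0^*\mu_1)-\dot\mu_0^*\mu_1+\mu_1^*\dot\mu\\
&=-\frac i2|\mu_0|^2+\frac d{dt}(\mu_0^*\mu_1)+O(\mathcal E).
\end{split}
\end{equation}
Moving the factor $w$ inside this derivative costs another $O(\mathcal E)$. Hence
\begin{equation}
h=\dot\Phi+C_2G+O(\mathcal E),\quad\Phi=O\big(\epsilon^{1/2}(|d|+|\sigma|)\big),
\end{equation}
with a constant $C_2$. The function $\Psi=\Phi+C_2G/(2i)$ is $O(\epsilon)$ and obeys $\dot\Psi+i\Psi=h+O(\mathcal E)$. Consequently
\begin{equation}
\frac d{dt}(q+\Psi)=-i(q+\Psi)+O(\mathcal E+\gamma).
\end{equation}
With Eq.~(\ref{E}), this gives $|q(t)|=O(\epsilon^{1/2}+\epsilon\int_t^T|q|\,dt')$. Since $I$ has length $O(1/\epsilon)$, Gronwall's inequality shows that $q$ and $r$ are $O(\epsilon^{1/2})$. Equation~(\ref{d}) then gives $\|d\|_2=O(\epsilon^{1/2})$.

The anti-Stokes amplitude is $\rho=(2-C_1)g+O(|d|+|\sigma|)$, where $\kappa|2-C_1|^2=\beta$ and $|g|^2=|\chi|^2|w|$. Integrating Eq.~(\ref{cons}), we find
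\begin{equation}
|w(t)|^2=1-\beta\int_t^T|\chi|^2|w|\,dt'+O(\epsilon^{1/2}).
\end{equation}
The square root of the first two terms on the right has derivative $\frac\beta2|\chi|^2[1+O(\epsilon^{1/2})]$. So $|w|$ and $|p|$ both equal $W+O(\epsilon^{1/2})$, where for an arbitrary pulse we define
\begin{equation}
W(t)=1-\int_t^Ty\,dt',\qquad y=\frac\beta2|\chi|^2.
\end{equation}
Among the constraints (\ref{window}), only $|p|\ge\delta$ can therefore be saturated at $t_0$. Thus $W$ rises from $\delta+o(1)$ to $1$ on $I$.

We have $\dot y^2\le2\beta y|\dot\chi|^2$. Where $y>0$, Eq.~(\ref{chi}) then yields
\begin{equation}
\kappa|\sigma|^2\ge[1-o(1)]\frac R2\frac{W\dot y^2}y.
\end{equation}
Regard $Y_\epsilon=y/\epsilon$ as a function of $W$. It is continuous, and it is continuously differentiable outside its zero set, which has measure zero. Changing variables in Eq.~(\ref{n}) gives
\begin{equation}
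\frac n{\epsilon^2}\ge[1-o(1)]\int_{2\delta}^1\left(\frac R2WY_\epsilon'^2+\frac{\theta W^2}{Y_\epsilon}\right)dW.
\end{equation}
In addition, $\int_{2\delta}^1dW/Y_\epsilon\le\tau$ and $Y_\epsilon(1)=O(\epsilon^{1/3})$.

Changing $\delta$ changes only the domain of $Y_\epsilon$. A diagonal subsequence therefore converges, uniformly and weakly in $H^1$ on every $[2\delta,1]$, to one function $Y$ with $Y(1)=0$. We apply weak lower semicontinuity and Fatou's lemma, and then let $\delta\to0$. This gives $S[Y]\le\tau$ and $\liminf n/\epsilon^2\ge\mathcal F[Y]$, which is the lower bound.

The same compactness argument shows that the minimum in Eq.~(\ref{main}) exists. It is unique because $\mathcal F$ is strictly convex and the constraint is convex. In particular, all asymptotically optimal pulses have the same limiting profile. Replacing $Y(W)$ by $\max_{W'\ge W}Y(W')$ increases neither $\mathcal F$ nor $S$, so the minimizer is nonincreasing. It follows that it is positive on $(0,1)$ and has finite $S$.

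\textit{Attaining the bound}. Second, we construct the optimal pulse. The minimizer has finite $S$, so we may take $\tau$ finite. Its cooling rate $2\epsilon Y/W$ diverges as $W\to0$, and the onset must be smoothed.

On $(0,\delta)$, replace $Y$ by $Y(\delta)(W/\delta)^\lambda$ with $0<\lambda<1$. This raises the first term of $\mathcal F$ by at most $R\lambda Y(\delta)^2/4$. It raises the integrals of $1/Y$ and $W^2/Y$ by at most $\delta/[(1-\lambda)Y(\delta)]$. Both changes are small if we choose first $\delta$ and then $\lambda$ small. Multiplying $Y$ by a factor slightly above one then makes $S[Y]<\tau$.

In the slow time $x=\epsilon t$, solve $dW/dx=Y(W)$ with $W(\tau)=1$ and $W<1$ for $x<\tau$. The solution vanishes at some $x_0>0$. Put $M=\sqrt{2Y/W}$. Then $W=\exp(-\frac12\int_x^\tau M^2dx')$ and
\begin{equation}
\mathcal F=\int_{x_0}^\tau\left[R\left(\frac{dM}{dx}+\frac{M^3}4\right)^2+\theta\right]W^2dx.\label{FM}
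\end{equation}
Near $x_0$ we have $M^2=2/[(1-\lambda)(x-x_0)]$. Away from $x_0$ the function $M$ belongs to $H^1$. We may therefore make it smooth there, keeping $M(\tau)=0$, with an arbitrarily small change of Eq.~(\ref{FM}).

Now let $X=\epsilon^{1/10}$. Take a fixed smooth nondecreasing function $\psi$, with $\psi(z)=1$ for $z\le0$ and $\psi(z)=z$ for $z\ge2$. For $x\le x_0+2X$, redefine $M$ by
\begin{equation}
M^2=\frac2{(1-\lambda)X\,\psi((x-x_0)/X)}.
\end{equation}
Multiply it by a fixed smooth switch that rises from $0$ at $x=0$ to $1$ at $x=x_0/2$.

In the modified region, the integrand of Eq.~(\ref{FM}) is $O(X^{-3}W^2)$. Going backward, $W$ starts from $O(X^{1/(1-\lambda)})$ and decays at a rate of at least $1/(2X)$ until $x=x_0/2$. The region thus contributes $O(X^{2\lambda/(1-\lambda)})\to0$, and $W(0)\le e^{-x_0/(4X)}$.

We use the pulse (\ref{pulse}) with $m(t)=\sqrt{\epsilon/\beta}\,M(\epsilon t)$, so that $W$ agrees with Eq.~(\ref{W}). With $\epsilon_1=\epsilon/X=\epsilon^{9/10}$, the $j$th derivative of $m$ is $O(\epsilon_1^{j+1/2})$. In particular $\Omega\to0$ uniformly, so the pulse is admissible. It remains to show that $n/\epsilon^2$ is given by Eq.~(\ref{FM}).

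Let $\bm V=(ue^{-i\vartheta},ve^{i\vartheta},p,q)^T$. Apart from terms $O(\gamma)\bm V$, Eqs.~(\ref{adj}) read $\dot{\bm V}=\mathsf L\bm V$, with
\begin{equation}
\mathsf L=\begin{pmatrix}
k-i\dot\vartheta&0&\tilde K^*&-\tilde K^*\\
0&k^*+i\dot\vartheta&-\tilde K&\tilde K\\
-\tilde J&-\tilde J^*&i&0\\
-\tilde J&-\tilde J^*&0&-i
\end{pmatrix}.
\end{equation}
Here $\tilde K=\dot m+(k^*-i\dot\vartheta)m$ and $\tilde J=\dot m-(k+i\dot\vartheta)m$. The matrix $\mathsf L$ is within $O(\epsilon_1^{1/2})$ of a constant diagonal matrix, with $\dot{\mathsf L}=O(\epsilon_1^{3/2})$ and $\ddot{\mathsf L}=O(\epsilon_1^{5/2})$. Its two optical eigenvalues have real parts near $\kappa/2$. They are separated from the mechanical eigenvalues $\Lambda\simeq i$ and $\Lambda^*$.

Let $\bm e$ be the eigenvector for $\Lambda$ with third component $1$. The first two rows give $e_1=-m(k+i/2)/(k-3i/2)$ and $e_2=m$, up to $O(\epsilon_1^{3/2})$. The third row then gives
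\begin{equation}
\begin{split}
\Lambda&=i+m^2\left[\frac4{k-3i/2}+i(2s-3)\right]+O(\epsilon_1^2)\\
&=2i\dot\vartheta+\beta m^2/2+O(\epsilon_1^2).
\end{split}\label{Lam}
\end{equation}

Separated groups of eigenvalues have spectral projections that depend analytically on the matrix~\cite{Kato}. Hence a transformation $1+O(\epsilon_1^{1/2})$, with time derivative $O(\epsilon_1^{3/2})$, splits $\mathsf L$ into $\Lambda$, $\Lambda^*$ and an optical block. The Hermitian part of that block exceeds $\kappa/4$. In this basis the norm of any solution decays backward at a rate of at least $\beta m^2/2-O(\epsilon_1^{3/2})$, also when $\gamma$ is included. Since $\epsilon_1^{3/2}T\to0$, the propagator from $t'$ back to $t$ is $O(W(t)/W(t'))$.

We next use the first-order adiabatic approximation and bound its error. Let $\bm l$ be the left eigenvector with $\bm l\cdot\bm e=1$, and put $\Lambda_1=\bm l\cdot\dot{\bm e}$. Solve $(\mathsf L-\Lambda)\bm f=\dot{\bm e}-\Lambda_1\bm e$ with $\bm l\cdot\bm f=0$. Both $\Lambda_1$ and $\bm f$ are $O(\epsilon_1^{3/2})$. Define
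\begin{equation}
Z(t)=\exp\left[-\int_t^T(\Lambda-\Lambda_1)\,dt'\right],
\end{equation}
so that $|Z|=[1+o(1)]W$. The vector $(\bm e+\bm f)Z$ solves the equation for $\bm V$ up to the residual $(\dot{\bm f}-\Lambda_1\bm f)Z+O(\gamma W)=O(\epsilon_1^{5/2}W)$. Because $m(T)=0$, it matches $\bm V(T)$ up to $O(\epsilon_1^{3/2})$. The propagator bound and $\epsilon_1^{5/2}T=O(\epsilon^{5/4})$ now give
\begin{equation}
\bm V=\left[\bm e+O(\epsilon^{5/4})\right]Z.\label{V}
\end{equation}

It follows that $|p|$ and $|w|$ are $[1+o(1)]W$, while $v$ and $q$ are $o(W)$. The initial terms in Eq.~(\ref{n}) are therefore smaller than any power of $\epsilon$, and the thermal terms equal $[1+o(1)]\gamma N\int W^2dt$.

For the Stokes term, the last two rows of $\mathsf L\bm e=\Lambda\bm e$ give $i(e_3+e_4)=\Lambda(e_3-e_4)$. Equations~(\ref{wdot}) and (\ref{V}) thus imply $\dot w/w=\Lambda+O(\epsilon^{5/4})$. Put $\tilde\sigma=\sigma e^{i\vartheta}/w$ and $F=2\dot m+\beta m^3/2$. By Eq.~(\ref{Lam}), the chirp cancels the imaginary part of the source in Eq.~(\ref{sig}) to the required order:
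\begin{equation}
\dot{\tilde\sigma}=\left[k^*-\tfrac i2+O(\epsilon_1)\right]\tilde\sigma-F+O(\epsilon^{17/10}).
\end{equation}
Here $\tilde\sigma(T)=0$, $F=O(\epsilon_1^{3/2})$ and $\dot F=O(\epsilon_1^{5/2})$. Integrating backward, we obtain
\begin{equation}
\tilde\sigma=\frac F{k^*-i/2}+O\left(\epsilon^{17/10}+\epsilon_1^{3/2}e^{-\kappa(T-t)/4}\right).
\end{equation}
The error has $L^2$ norm $O(\epsilon^{6/5})=o(\epsilon)$ on $[0,T]$. Also $\kappa F^2/D_-=\epsilon^3R(dM/dx+M^3/4)^2$. Hence $n/\epsilon^2$ converges to Eq.~(\ref{FM}), which is arbitrarily close to $\min\mathcal F$. This completes the proof of Theorem~1.

\textit{The constant $c$}. Third, we derive Eqs.~(\ref{c})--(\ref{tanh}). Write $E[Y]=\int_0^1WY'^2dW$. The product $ES^2$ is unchanged when $Y$ is multiplied by a constant. For $\theta=0$ this gives $\min\mathcal F=cR/(2\tau^2)$, which is Eq.~(\ref{lawT}).

For $\tau=\infty$, substitute $Y(W)=U(W^3)$. Then
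\begin{equation}
\mathcal F=\frac{3R}2E[U]+\frac\theta3S[U]\ge\frac{3cR}{2S[U]^2}+\frac\theta3S[U],
\end{equation}
with equality when $U$ attains $c$. The right side is smallest at $S[U]=(9cR/\theta)^{1/3}$, which gives Eq.~(\ref{lawQ}). Since $U$ is nonincreasing, $S[Y]\le S[U]$. This proves the statement about the duration.

To bound $c$ from above, let $z=(1-W)^{1/3}$ and $Y=z^2-z^4/4$. Then $E=289/360$ and $S=3\ln3$, so
\begin{equation}
c\le\tfrac{289}{40}\ln^23<8.721.
\end{equation}
Solving $\dot W\propto Y(W)$ for this function gives Eq.~(\ref{tanh}).

To bound $c$ from below, take the increasing function
\begin{equation}
j(W)=\frac{1-z}z+\frac{2(1-z)}3+\frac{1-z^3}{27}.
\end{equation}
For any $Y$ with finite $E$, the product $jY$ vanishes at both ends of $(0,1)$, so $\int j'Y\,dW=-\int jY'dW$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}
\left(\int_0^1\!\sqrt{j'}\,dW\right)^{\!4}\le S^2\left(\int_0^1\!j'Y\,dW\right)^{\!2}\le ES^2\!\int_0^1\frac{j^2}WdW.
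\end{equation}
Here $j'=(1+z^2/3)^2/(3z^4)$. The integrals are elementary:
\begin{equation}
\begin{split}
\int_0^1\sqrt{j'}\,dW&=\frac{10\sqrt3}9,\\
\int_0^1\frac{j^2}WdW&=\frac{11}6\ln3+\frac{5\pi}{6\sqrt3}-\frac{2843}{1458}<1.5757.
\end{split}
\end{equation}
Therefore $c>10^4/(729\times1.5757)>8.705$.

\textit{Purely dispersive coupling}. Finally, we show that these laws require dissipative coupling. The following bound applies to every pulse shaping method for a single dispersively coupled cavity, at fixed damping and peak power.

\textbf{Theorem 2.} \textit{Let $B=0$, $N\ge1$ and $\gamma\le1$. There is a constant $c_0>0$, depending only on $\kappa$, $A$ and $\Omega_{\max}$, such that}
\begin{equation}
n_*(T)\ge c_0\min\left\{1,\max\left[T^{-1/3},(N/Q)^{1/4}\right]\right\}.
\end{equation}

In this case $k=\kappa/2$, $\sigma=v$ and $J=K$, and both $K$ and $\dot K$ are bounded. Suppose that $n$ is small. Take the interval (\ref{window}) with $\delta=1/2$, and call its length $L$. Equation~(\ref{n}) gives $t_0>0$, $\|v\|_2=O(n^{1/2})$ and $\gamma NL\le4n$.

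On this interval the phase factor $\phi=w/w^*$ has a bounded derivative, and Eqs.~(\ref{adj}) give
\begin{equation}
\frac d{dt}(u+\phi v^*)=k(u+\phi v^*)+\dot\phi\,v^*.
\end{equation}
Since $u+\phi v^*$ vanishes at $T$, we obtain $\|u\|_2=O(n^{1/2})$. Next, $Kw=kv-\dot v$, where $v$, $Kw$ and the derivative of $Kw$ are bounded. An integration by parts gives
\begin{equation}
\|Kw\|_2^2=\int_I(Kw)^*(kv-\dot v)\,dt=O(1+\sqrt{nL}).
\end{equation}
As $|w|\ge1/4$, it follows that
\begin{equation}
\|h\|_1\le\|K\|_2(\|u\|_2+\|v\|_2)=O(n^{1/2}+n^{3/4}L^{1/4}).
\end{equation}
For the interval to end, $|p|$ or $|q|$ must change by at least $1/4$. This requires $\|h\|_1+\gamma L\ge1/4$. Because $\gamma L\le4n$ is small, $n^3L$ is bounded below by a positive constant. The inequalities $L\le T$ and $\gamma NL\le4n$ now give the theorem.

\section{conclusion}
We have found the asymptotically optimal finite time cooling of a resonator with dispersive and dissipative coupling, among all pulses of bounded peak power. The best pulse is chirped to follow the Fano condition of the spring-shifted resonator, and it ends with an empty cavity. It leaves $4.36R/(\omega_mT)^2$ phonons without mechanical damping. With damping it leaves $2.14R^{1/3}(N/Q)^{2/3}$ phonons, which is parametrically below the steady-state limit. Neither law can be reached with dispersive coupling alone.

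The limits are taken at fixed $\kappa$, $A$, $B$ and $\Omega_{\max}$, and we have not shown that the convergence is uniform in these parameters. As in Refs.~\cite{CW,WN}, the cavity loses light only through the driven port. Internal loss weakens the Fano interference~\cite{Tagantsev} and is not included in our bounds.

\end{document}
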